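\documentclass{amsart}
\usepackage{hyperref}
\usepackage{cite}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\scalarp}[1]{\left\langle{#1}\right\rangle}
\newcommand{\Dsp}{D(\mathcal{Q},L^p,\ell^q_{\omega^s})}
\newcommand{\dsp}{d(\mathcal{Q},\ell^p,\ell^q_{\omega^s})}

\begin{document}

\title[Sparse Nonstationary Gabor Expansions: A Short Proof]{A Short Proof of the Characterization of Sparse Nonstationary Gabor Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

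\begin{abstract}
Ottosen and Nielsen proved that the coefficients of a painless nonstationary Gabor frame give an equivalent (quasi-)norm on an associated decomposition space. We derive their theorem from a single elementary estimate, namely Young's inequality for samples taken on two independently shifted lattices. The proof is self-contained and treats all exponents at once. It needs no maximal function, no imported multiplier or sampling theorem, and no density argument. It also applies to every tempered distribution and includes the endpoints $p=\infty$ and $q=\infty$.
\end{abstract}

\maketitle

\section{Introduction}
A Gabor frame analyzes all parts of a signal with the same window. \emph{Nonstationary Gabor frames} (NSGF's) \cite{Balazs2011} allow the window and the sampling step to change from one frequency band to the next. In the \emph{painless case}, which goes back to Daubechies, Grossmann \& Meyer \cite{Daubechies1986}, the windows are band-limited and the frame operator is a Fourier multiplier. The natural smoothness spaces for such frames are found among the decomposition spaces of Feichtinger \& Gr\"obner \cite{Feichtinger1985}. Borup \& Nielsen \cite{Borup2007} described a large class of these spaces by specially constructed tight frames. Ottosen \& Nielsen \cite{Ottosen2018} started instead from a given painless NSGF and attached a frequency covering $\mathcal{Q}$ to it. Their main result \cite[Theorem 5.1]{Ottosen2018} is the equivalence
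\begin{equation}\label{eq:intro}
\norm{f}_{\Dsp}\asymp\norm{\left\{\scalarp{f,h^p_{m,n}}\right\}_{m,n}}_{\dsp},\quad f\in\Dsp,
\end{equation}
for $s\in\R$ and $0<p,q<\infty$, where $h^p_{m,n}$ are the frame elements normalized in $L^p$.

The proof in \cite{Ottosen2018} first treats Schwartz functions. It combines the $L^2$ frame expansion with the multiplier theorem for band-limited $L^p$ functions \cite[Proposition 1.5.1]{Triebel1983} and with arguments from \cite[Lemmas 1 and 2]{Borup2007}, and it handles $p\leq1$ and $p>1$ separately. The general case is then reached through a density theorem. Later work by Voigtlaender \cite{Voigtlaender2016} and by Romero, van Velthoven \& Voigtlaender \cite{Romero2019} covers windows that are not band-limited. These arguments are much longer and require sufficiently fine lattices, whereas the lattices in \eqref{eq:intro} are prescribed.

The purpose of this article is to prove \eqref{eq:intro} from first principles. If two functions have their spectra in a common cube of side length $1/a$, then their convolution equals each of its Riemann sums over a translate of $a\Z^d$. Young's inequality for sequences, which unlike its continuous counterpart survives for $p<1$, therefore gives an estimate with two free shifts, one for each factor. Averaging over one shift bounds the frame coefficients, averaging over the other bounds the reconstruction, and averaging over both controls the partition of unity. Apart from this estimate, we only need the decay of the windows and their duals.

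The ingredients have a long history. The sampling identity underlies the $\varphi$-transform of Frazier \& Jawerth \cite{Frazier1985}. The device of averaging it over a shift of the lattice also belongs to that theory, see \cite[p.~781]{Frazier1985} and especially Frazier \& Roudenko \cite[proof of Theorem 2.4]{Frazier2021}, which is the argument closest to ours. Deducing a discrete characterization from a sampling theorem and a multiplier theorem is likewise a standard strategy, and a recent instance is \cite{Nielsen2025}. The simplification offered here comes from keeping both shifts free and applying the identity to the given kernels rather than to an auxiliary cut-off. The sampling, reconstruction and multiplier estimates then cease to be separate results, and each follows in one line from the same inequality.

We collect the definitions in Section \ref{Sec:2} and prove the convolution estimate in Section \ref{Sec:3}. Section \ref{Sec:4} contains the proof of \eqref{eq:intro}, stated there as Theorem \ref{The:Main}. In Section \ref{Sec:5} we recover the frame expansion and the density of the Schwartz functions as by-products.

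We end the introduction by fixing some conventions. The Fourier transform is $\mathcal{F}f(\xi)=\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, and the \emph{spectrum} of $f$ is $\supp(\hat f)$. For $f\in\mathcal{S}'(\R^d)$ and $h\in\mathcal{S}(\R^d)$ we put $\scalarp{f,h}:=f(\overline h)$. A tempered distribution with compact spectrum is a smooth function whose derivatives grow at most polynomially, and we always regard it as such. All cubes have sides parallel to the axes. We write $X\lesssim Y$ if $X\leq CY$ with $C$ independent of $f$ and of the indices $m,k,n$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. (Quasi-)norms may be infinite, with $0\cdot\infty=0$ and $1/\infty=0$. Throughout,
\begin{equation*}
0<p\leq\infty\quad\text{and}\quad r:=\min\{1,p\}.
\end{equation*}

\section{Nonstationary Gabor Frames and Decomposition Spaces}\label{Sec:2}
This section recalls the setting of \cite{Ottosen2018}. We label the frequency bands by $m\in\Z^d$ rather than by the corresponding affine maps.

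\subsection{Painless frames}
Consider windows $\{h_m\}_{m\in\Z^d}\subset\mathcal{S}(\R^d)$, steps $a_m>0$ and points $b_m\in\R^d$ with $\supp(\hat h_m)\subseteq b_m+[0,1/a_m]^d$, and let $h_{m,n}(x):=h_m(x-a_mn)$ for $n\in\Z^d$. By \cite[Corollary 2]{Balazs2011}, this system is a frame for $L^2(\R^d)$ exactly when there are constants $0<A\leq B<\infty$ with
\begin{equation}\label{eq:G}
A\leq G(\xi):=\sum_{m\in\Z^d}a_m^{-d}|\hat h_m(\xi)|^2\leq B,\quad\text{for a.e. }\xi\in\R^d.
\end{equation}
For a fixed $C_*>0$ we set
\begin{equation*}
I_m:=b_m+a_m^{-1}(-C_*,1+C_*)^d,\qquad\widetilde m:=\{k\in\Z^d\mid I_k\cap I_m\neq\emptyset\}.
\end{equation*}
Thus $I_m$ has side length $\kappa/a_m$, where $\kappa:=1+2C_*$. We also put $\mathcal{Q}:=\{I_m\}_{m}$, $u(\xi):=1+\norm{\xi}_2$ and $\omega_m:=u(b_m)$.

\begin{Def}[Painless NSGF]\label{Def:NSGF}
A system $\{h_{m,n}\}_{m,n}$ as above is a \emph{painless NSGF} if it satisfies \eqref{eq:G} and the following conditions, with constants independent of $m$.
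\begin{enumerate}
\item $\|\partial^\beta\hat h_m\|_{L^\infty}\leq C_\beta a_m^{d/2+\abs{\beta}}$ for every $\beta\in\N_0^d$.\label{it:smooth}
\item The steps $a_m$ are bounded above.\label{it:steps}
\item The set $\widetilde m$ has at most $n_0$ elements, and $a_k\asymp a_m$ for $k\in\widetilde m$.\label{it:overlap}
\item $\inf_{k\neq l}\norm{b_k-b_l}_2>0$, and $u(\xi)\leq Cu(\eta)$ for all $\xi,\eta\in I_m$.\label{it:weight}
\item $\abs{I_m}\leq\omega_m^\gamma$ for some $\gamma>0$.\label{it:growth}
\end{enumerate}
\end{Def}

We fix such a frame from now on and record three immediate consequences of the definition. First, if $I_m$ meets a given bounded set, then condition \eqref{it:weight} confines $b_m$ to a bounded set, and hence $m$ to a finite one. The sum defining $G$ is therefore locally finite, so $G$ is smooth and \eqref{eq:G} holds everywhere. Second, by condition \eqref{it:overlap} there is an integer $L\geq1$, independent of $m$, such that
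\begin{equation}\label{eq:L}
\bigcup_{k\in\widetilde m}I_k\text{ is contained in a closed cube of side length }L/a_m.
\end{equation}
Third, let $s\in\R$ and $0<q\leq\infty$, and write $\norm{\{t_m\}_m}_{\ell^q_{\omega^s}}:=\norm{\{\omega_m^st_m\}_m}_{\ell^q}$. For non-negative sequences,
\begin{equation}\label{eq:neighbours}
\Big\|\Big\{\sum_{k\in\widetilde m}t_k\Big\}_m\Big\|_{\ell^q_{\omega^s}}\lesssim\norm{\{t_m\}_m}_{\ell^q_{\omega^s}}.
\end{equation}
Indeed, $\omega_k\asymp\omega_m$ for $k\in\widetilde m$ by condition \eqref{it:weight}, so $\omega_m^s\sum_{k\in\widetilde m}t_k\lesssim\max_{k\in\widetilde m}\omega_k^st_k$, and each $k$ lies in $\widetilde m$ for at most $n_0$ values of $m$.

\subsection{The associated spaces}
A \emph{bounded admissible partition of unity} (BAPU) for $\mathcal{Q}$ is a family $\{\psi_m\}_m\subset C_c^\infty(\R^d)$ with $\supp(\psi_m)\subset I_m$, $\sum_m\psi_m\equiv1$, and
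\begin{equation}\label{eq:BAPU}
\sup_m\abs{I_m}^{1/t-1}\norm{\mathcal{F}^{-1}\psi_m}_{L^t}<\infty,\quad0<t\leq1.
\end{equation}
In \cite{Ottosen2018} the functions $\psi_m$ are in addition non-negative with uniformly bounded derivatives, but we shall not need this. We fix an arbitrary BAPU and write $\psi_m(D)f:=\mathcal{F}^{-1}(\psi_m\hat f)$.

\begin{Def}[Decomposition space]
Let $s\in\R$ and $0<p,q\leq\infty$. For $f\in\mathcal{S}'(\R^d)$ and for complex sequences $c=\{c_{m,n}\}_{m,n\in\Z^d}$, put
\begin{align*}
\norm{f}_{\Dsp}&:=\norm{\left\{\norm{\psi_m(D)f}_{L^p}\right\}_m}_{\ell^q_{\omega^s}},\\
\norm{c}_{\dsp}&:=\norm{\left\{\norm{\{c_{m,n}\}_n}_{\ell^p}\right\}_m}_{\ell^q_{\omega^s}}.
\end{align*}
The spaces $\Dsp$ and $\dsp$ consist of those $f$ and $c$ for which these quantities are finite. The normalized atoms are $h^p_{m,n}:=\abs{I_m}^{1/2-1/p}h_{m,n}$.
\end{Def}

The next section supplies the link between the integrals in the first (quasi-)norm and the sums in the second.

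\section{Convolution on Shifted Lattices}\label{Sec:3}
For a continuous function $g$ on $\R^d$ and $a>0$, we measure $g$ on the lattice $x+a\Z^d$ by
\begin{equation*}
[g]_{p,a}(x):=a^{d/p}\norm{\{g(x+an)\}_{n\in\Z^d}}_{\ell^p}.
\end{equation*}
This function is $a\Z^d$-periodic. Since the cubes $an+[0,a)^d$ tile $\R^d$, its \emph{$L^p$-mean} over a period is
\begin{equation}\label{eq:mean}
\Big(a^{-d}\int_{[0,a)^d}[g]_{p,a}(x)^p\,dx\Big)^{1/p}=\norm{g}_{L^p}.
\end{equation}
For $p=\infty$ the mean is understood as the supremum. We also recall Young's inequality on $\Z^d$,
\begin{equation}\label{eq:Young}
\norm{v*w}_{\ell^p}\leq\norm{v}_{\ell^r}\norm{w}_{\ell^p},
\end{equation}
which holds because $\abs{v*w}\leq\sum_j\abs{v_j}\abs{w_{\cdot-j}}$ and $\norm{\cdot}_{\ell^p}^r$ is subadditive and translation invariant.

\begin{Lem}\label{Lem:Key}
Suppose that the spectra of $\phi\in\mathcal{S}(\R^d)$ and $g\in\mathcal{S}'(\R^d)$ lie in the same closed cube $K$ of side length $1/a$. Then
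\begin{equation}\label{eq:key}
[\phi*g]_{p,a}(x+y)\leq a^{d-d/r}\,[\phi]_{r,a}(x)\,[g]_{p,a}(y),\quad x,y\in\R^d.
\end{equation}
\end{Lem}
\begin{proof}
The product $F(z):=\phi(x-z)g(y+z)$ is a Schwartz function. Its factors have spectra in $-K$ and $K$, so $\hat F$ is supported in $K-K=[-1/a,1/a]^d$. Being continuous, $\hat F$ also vanishes on the boundary of this cube, and hence at every non-zero point of $a^{-1}\Z^d$. Poisson's summation formula thus reduces to $\int F=a^d\sum_jF(aj)$, that is,
\begin{equation}\label{eq:Riemann}
(\phi*g)(x+y)=a^d\sum_{j\in\Z^d}\phi(x-aj)\,g(y+aj).
\end{equation}
Replacing $x$ by $x+an$, we see that $\{(\phi*g)(x+y+an)\}_n$ is $a^d$ times the convolution of $\{\phi(x+an)\}_n$ and $\{g(y+an)\}_n$. Now apply \eqref{eq:Young}.
\end{proof}

We use \eqref{eq:key} in three ways. Let
\begin{equation*}
M_a(\phi):=\sup_{x\in\R^d}a^{d-d/r}[\phi]_{r,a}(x)=a^d\sup_{x\in\R^d}\norm{\{\phi(x+an)\}_n}_{\ell^r}.
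\end{equation*}

\begin{Pro}\label{Pro:Three}
Under the assumptions of Lemma \ref{Lem:Key},
\begin{align}
{[\phi*g]}_{p,a}(0)&\leq M_a(\phi)\norm{g}_{L^p},\label{eq:sampling}\\
\norm{\phi*g}_{L^p}&\leq M_a(\phi)\,[g]_{p,a}(0),\label{eq:reconstruction}\\
\norm{\phi*g}_{L^p}&\leq a^{d-d/r}\norm{\phi}_{L^r}\norm{g}_{L^p}.\label{eq:multiplier}
\end{align}
\end{Pro}
\begin{proof}
We take means in \eqref{eq:key} and use \eqref{eq:mean}. For \eqref{eq:sampling}, put $x=-y$, bound the kernel factor by $M_a(\phi)$, and take the $L^p$-mean in $y$. For \eqref{eq:reconstruction}, put $y=0$, use the same bound, and take the $L^p$-mean in $x$. For \eqref{eq:multiplier}, take the $L^p$-mean in $y$ and then the $L^r$-mean in $x$.
\end{proof}

\begin{Rem}
The three conclusions are classical in substance. Estimate \eqref{eq:sampling} is a form of the Plancherel--P\'olya inequality \cite{Plancherel1937}, estimates of the type \eqref{eq:reconstruction} are standard for the $\varphi$-transform \cite{Frazier1985}, and \eqref{eq:multiplier} is the convolution inequality for band-limited functions found in \cite{Peetre1976} and \cite[Section 1.5]{Triebel1983}.
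\end{Rem}

\begin{Rem}
Lemma \ref{Lem:Key} requires no oversampling, which matters because the spectrum of $h_m$ may fill a cube of side length $1/a_m$. At this critical rate one cannot simply compare $\norm{g}_{L^p}$ with $[g]_{p,a}(0)$. For example, $\sin(\pi x)/(\pi x)$ has a single non-zero sample on $\Z$ but is not in $L^p(\R)$ for $p\leq1$.
\end{Rem}

We next apply Proposition \ref{Pro:Three} to the kernels provided by the frame.

\section{Characterization of Decomposition Spaces}\label{Sec:4}
Define analysis kernels $\phi_m$ and synthesis kernels $\theta_m$ by
\begin{equation}\label{eq:kernels}
\hat\phi_m:=a_m^{-d/2}\,\overline{\hat h_m},\qquad\hat\theta_m:=a_m^{-d/2}\,\hat h_m/G,\qquad\text{so that}\quad\sum_m\hat\theta_m\hat\phi_m\equiv1.
\end{equation}
Both are Schwartz functions with spectrum in $b_m+[0,1/a_m]^d\subset I_m$. The derivative bounds on the windows enter only through the following estimate.

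\begin{Lem}\label{Lem:Kernels}
With $L$ as in \eqref{eq:L}, we have $M_{a_m/L}(\phi_m)\lesssim1$ and $M_{a_m}(\theta_m)\lesssim1$.
\end{Lem}
\begin{proof}
Substitute $\xi=b_m+\eta/a_m$. By conditions \eqref{it:smooth} and \eqref{it:overlap} of Definition \ref{Def:NSGF}, the $\eta$-derivatives of any fixed order of $\hat\phi_k$ are bounded uniformly in $m$ and $k\in\widetilde m$. On $I_m$ we have $G=\sum_{k\in\widetilde m}|\hat\phi_k|^2\geq A$, with at most $n_0$ terms, so the quotient rule gives such bounds for $\hat\theta_m$ as well. As functions of $\eta$, both $\hat\phi_m$ and $\hat\theta_m$ are supported in $[0,1]^d$. Integration by parts therefore yields, for every $N\in\N$,
\begin{equation}\label{eq:decay}
\abs{\phi_m(x)}+\abs{\theta_m(x)}\leq C_Na_m^{-d}\left(1+\norm{x/a_m}_2\right)^{-N}.
\end{equation}
Take $N>d/r$. Both claims follow, since $\sum_{n\in\Z^d}(1+\norm{z+n/\lambda}_2)^{-Nr}$ is bounded in $z\in\R^d$ for $\lambda=L$ and for $\lambda=1$.
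\end{proof}

We can now prove the characterization.

\begin{The}\label{The:Main}
Let $\{h_{m,n}\}_{m,n}$ be a painless NSGF, let $s\in\R$, and let $0<p,q\leq\infty$. Then
\begin{equation*}
\norm{f}_{\Dsp}\asymp\norm{\left\{\scalarp{f,h^p_{m,n}}\right\}_{m,n}}_{\dsp},\quad f\in\mathcal{S}'(\R^d).
\end{equation*}
In particular, a tempered distribution belongs to $\Dsp$ if and only if its coefficients belong to $\dsp$.
\end{The}
\begin{proof}
Put $f_m:=\psi_m(D)f$, $g_m:=\phi_m*f$ and $c_m:=[g_m]_{p,a_m}(0)$. Since $\phi_m(x)=a_m^{-d/2}\overline{h_m(-x)}$, we have $\scalarp{f,h_{m,n}}=a_m^{d/2}g_m(a_mn)$. As $\abs{I_m}=(\kappa/a_m)^d$, this gives
\begin{equation*}
\norm{\left\{\scalarp{f,h^p_{m,n}}\right\}_n}_{\ell^p}=\kappa^{d/2-d/p}\,c_m.
\end{equation*}
By \eqref{eq:neighbours}, it is therefore enough to show that
\begin{equation}\label{eq:local}
c_m\lesssim\sum_{k\in\widetilde m}\norm{f_k}_{L^p}\qquad\text{and}\qquad\norm{f_m}_{L^p}\lesssim\sum_{k\in\widetilde m}c_k.
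\end{equation}
Let $a:=a_m/L$. According to \eqref{eq:L}, Proposition \ref{Pro:Three} applies with this step to functions with spectra in $\bigcup_{k\in\widetilde m}I_k$.

Since $\sum_{k\in\widetilde m}\psi_k=1$ on $I_m$, we have $g_m=\phi_m*\sum_{k\in\widetilde m}f_k$. The inclusion $a_m\Z^d\subseteq a\Z^d$, estimate \eqref{eq:sampling} and Lemma \ref{Lem:Kernels} give
\begin{equation*}
c_m\leq L^{d/p}[g_m]_{p,a}(0)\leq L^{d/p}M_a(\phi_m)\Big\|\sum_{k\in\widetilde m}f_k\Big\|_{L^p}\lesssim\sum_{k\in\widetilde m}\norm{f_k}_{L^p}.
\end{equation*}

Conversely, multiplying the identity in \eqref{eq:kernels} by $\psi_m\hat f$ shows that
\begin{equation}\label{eq:fm}
f_m=\sum_{k\in\widetilde m}(\mathcal{F}^{-1}\psi_m)*(\theta_k*g_k).
\end{equation}
Here $a^{d-d/r}\|\mathcal{F}^{-1}\psi_m\|_{L^r}\lesssim1$ by \eqref{eq:BAPU}, and the spectra of $\theta_k$ and $g_k$ lie in $b_k+[0,1/a_k]^d$. Using \eqref{eq:multiplier} with step $a$, then \eqref{eq:reconstruction} with step $a_k$, and finally Lemma \ref{Lem:Kernels}, we obtain
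\begin{equation*}
\norm{f_m}_{L^p}\lesssim\sum_{k\in\widetilde m}\norm{\theta_k*g_k}_{L^p}\leq\sum_{k\in\widetilde m}M_{a_k}(\theta_k)\,c_k\lesssim\sum_{k\in\widetilde m}c_k.
\end{equation*}
This establishes \eqref{eq:local} and with it the theorem.
\end{proof}

\begin{Rem}
Restricting Theorem \ref{The:Main} to $p,q<\infty$ and $f\in\Dsp$ gives \cite[Theorem 5.1]{Ottosen2018}. Conditions \eqref{it:steps} and \eqref{it:growth} of Definition \ref{Def:NSGF} were not used, and neither was any general theorem on decomposition spaces. Since the coefficients do not involve the BAPU, the theorem itself shows that different BAPU's define the same space with equivalent (quasi-)norms. A BAPU always exists: the proof of \eqref{eq:decay} applies equally to $\psi_m:=\hat\theta_m\hat\phi_m$ and yields \eqref{eq:BAPU}.
\end{Rem}

\section{Application to Frame Expansions}\label{Sec:5}
The estimates above also give the expansion in \cite[Theorem 6.1]{Ottosen2018}. The density of $\mathcal{S}(\R^d)$, which is an input to the proof of \eqref{eq:intro} in that paper, then becomes a consequence. The elements of the canonical dual frame are $\tilde h_{m,n}(x):=a_m^{d/2}\theta_m(x-a_mn)$.

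\begin{Pro}
Let $s\in\R$ and $0<p,q<\infty$. For every $f\in\Dsp$, the series $\sum_{m,n}\scalarp{f,h_{m,n}}\tilde h_{m,n}$ converges unconditionally to $f$ in $\Dsp$. In particular, $f$ is a limit of Schwartz functions in this space.
\end{Pro}
\begin{proof}
Let $S_Ef$ be the partial sum over a finite set $E\subset\Z^d\times\Z^d$, and let $g_k:=\phi_k*f$ as before. By \eqref{eq:Riemann} with $y=0$, we have $\theta_k*g_k=\sum_n\scalarp{f,h_{k,n}}\tilde h_{k,n}$ pointwise. Removing the finitely many terms with $(k,n)\in E$ leaves the function
\begin{equation*}
v_k(x):=a_k^d\sum_{n:\,(k,n)\notin E}\theta_k(x-a_kn)\,g_k(a_kn),
\end{equation*}
which again has spectrum in $I_k$. Applying \eqref{eq:Young} on each lattice $x+a_k\Z^d$, and then \eqref{eq:mean} and Lemma \ref{Lem:Kernels}, we get
\begin{equation*}
\norm{v_k}_{L^p}\lesssim\big\|\big\{\langle f,h^p_{k,n}\rangle\big\}_{n:\,(k,n)\notin E}\big\|_{\ell^p}.
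\end{equation*}
By \eqref{eq:fm}, $\psi_m(D)(f-S_Ef)=\sum_{k\in\widetilde m}(\mathcal{F}^{-1}\psi_m)*v_k$. Hence \eqref{eq:multiplier} with step $a_m/L$, together with \eqref{eq:BAPU} and \eqref{eq:neighbours}, gives
\begin{equation*}
\norm{f-S_Ef}_{\Dsp}\lesssim\big\|\big\{\langle f,h^p_{k,n}\rangle\big\}_{(k,n)\notin E}\big\|_{\dsp},
\end{equation*}
with a constant independent of $E$. The full coefficient sequence lies in $\dsp$ by Theorem \ref{The:Main}. Since $p,q<\infty$, the right-hand side tends to zero as $E$ exhausts $\Z^d\times\Z^d$ in any order.
\end{proof}

\end{document}
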